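\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the inertialess limit\\ for the Vlasov-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ofer proved that the Vlasov-Stokes equations for sedimenting particles are globally
well-posed and that their solutions converge strongly to the solution of the
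transport-Stokes equations as the particle inertia vanishes. We give a short proof of
this theorem. The main point is that particles with a common initial velocity move by an
almost volume preserving flow. This bounds the particle density on any time interval
without reference to the limit equation. The proof also yields uniform error estimates of
first order in the Stokes number.
\end{abstract}

\section{Introduction}

A dilute cloud of small heavy particles settling in a viscous fluid can be described by a
phase space density $f(t,x,v)\ge 0$, $x,v\in\IR^3$, together with the fluid velocity
$u(t,x)$. If the particles have inertia and the fluid has none, these quantities solve the
Vlasov-Stokes equations
\begin{equation}\label{eq:VS}
\begin{aligned}
 \partial_t f+v\cdot\nabla_x f+\lambda\dv_v\big((g+u-v)f\big)&=0, & f(0)&=f_0,\\
 -\Delta u+\nabla p&=\int_{\IR^3}(v-u)f\dd v, \qquad & \dv u&=0 .
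\end{aligned}
\end{equation}
The constant vector $g$ is the gravity, and $1/\lambda$ plays the role of the Stokes
number. We write $\rho=\int f\dd v$ for the spatial density. For large $\lambda$, the drag
drives the particle velocities towards $g+u$, and one expects the transport-Stokes
equations
\begin{equation}\label{eq:TS}
\begin{aligned}
 \partial_t\rho_*+(g+u_*)\cdot\nabla\rho_*&=0, & \rho_*(0)&=\rho_0:=\int_{\IR^3}f_0\dd v,\\
 -\Delta u_*+\nabla p_*&=\rho_* g, \qquad & \dv u_*&=0 .
\end{aligned}
\end{equation}

System \eqref{eq:TS} was derived from a microscopic model in \cite{Hof18a}. The passage
from \eqref{eq:VS} to \eqref{eq:TS} is due to H\"ofer \cite{Hof18b}, following work of
Jabin \cite{Jab00} on a model with a more regular interaction. In \cite{HS23b}, H\"ofer
and Schubert treat rougher data by a modulated energy argument. They obtain the rate
$1/\lambda$ for the density in the $2$-Wasserstein distance, but not its convergence in
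uniform or H\"older norms. Related limits with fluid inertia are studied in \cite{HM24}
and \cite{Ert22}.

\subsection{Main result}

All fluid velocities are taken in $\dot H^1(\IR^3)=\{u\in L^6\colon\nabla u\in L^2\}$ at
almost every time. By a solution to \eqref{eq:VS} we mean, as in \cite{Hof18b}, one with
$f\in W^{1,\infty}((0,T)\times\IR^6)$ and $u\in L^\infty((0,T);W^{1,\infty}(\IR^3))$ for
all $T$. For bounded, compactly supported $\rho_0\ge0$, system \eqref{eq:TS} has exactly one
distributional solution with $\rho_*\in L^\infty((0,T);L^1\cap L^\infty)$ for all $T$, see
\cite{Mec21}. For our data, this also follows from the proof below
(Remark~\ref{rem:limit}).

We prove Theorem~1.1 of \cite{Hof18b}, with the addition of the rates \eqref{eq:rates}.

\begin{theorem}\label{th:main}
Let $f_0\in W^{1,\infty}(\IR^3\times\IR^3)$ be nonnegative with compact support. For each
$\lambda>0$, system \eqref{eq:VS} has a unique global solution $(f_\lambda,u_\lambda)$. If
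$(\rho_*,u_*)$ is the solution to \eqref{eq:TS}, then for $0<t<T$ and $0<\alpha<1$, as
$\lambda\to\infty$,
\begin{align*}
 \rho_\lambda&\to\rho_* &&\text{in } C^{0,\alpha}((0,T)\times\IR^3),\\
 u_\lambda&\to u_* &&\text{in } L^\infty((t,T);W^{1,\infty}(\IR^3))
   \text{ and in } L^1((0,T);W^{1,\infty}(\IR^3)).
\end{align*}
Moreover, there are $c,C,\lambda_0>0$, depending on $f_0$, $g$ and $T$, such that for
$\lambda\ge\lambda_0$ and $0\le t\le T$
\begin{equation}\label{eq:rates}
 \|\rho_\lambda(t)-\rho_*(t)\|_{L^\infty}\le\frac C\lambda,\qquad
 \|u_\lambda(t)-u_*(t)\|_{W^{1,\infty}}\le C\Big(e^{-c\lambda t}+\frac1\lambda\Big).
\end{equation}
\end{theorem}

\subsection{Idea of the proof}

The difficulty lies in bounding $\rho_\lambda$ uniformly in $\lambda$. An energy estimate
shows that a bound on $\rho$ implies a bound $|\nabla u|\le L$. Conversely, \cite{Hof18b}
shows that $|\nabla u|\le L$ implies $\rho\le Ce^{CLt}$. These two estimates close only for
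short times. In \cite{Hof18b} and, in a different form, in \cite{HS23b}, the uniform
bounds for large times rely on a comparison with the limit equation.

We improve the second estimate by using that the fluid is incompressible. Consider the
particles with a fixed initial velocity $w$. The gradient $A$ of their velocity field
satisfies, along trajectories,
\[
 \dot A=\lambda(\nabla u-A)-A^2,\qquad A(0)=0 .
\]
For large $\lambda$ this gives $|A|\le 2L$. In the equation for $\tr A$, the forcing
$\lambda\dv u$ vanishes, so that $|\tr A|\le 12L^2/\lambda$. The flow of these particles
therefore has Jacobian $J=e^{O(L^2t/\lambda)}$, and
\[
 \rho\le Ce^{12L^2t/\lambda}.
\]
The factor $1/\lambda$ in the exponent closes the estimates on any given time interval.

The same fact identifies the limit. Indeed, $\rho_\lambda$ is an integral over $w$ of
$f_0/J$ transported by these flows. The weight $1/J$ also occurs in
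\cite[Section~4.2]{Hof18b}, where it is left open whether it tends to $1$. Knowing that it
does, we can compare $\rho_\lambda$ and $\rho_*$ pointwise. The averaging over small cubes,
the compactness argument and the continuation argument of \cite{Hof18b} are then not
needed, and neither are second derivatives of the characteristics. All estimates on
velocities that are uniform in $\lambda$ come from one linear lemma, which we apply twice.

Several ingredients are known. The equation for $A$ is familiar from the physics of
inertial particles \cite{FFS02,WM05}, and the formal expansion
$\tr A\approx-\lambda^{-1}\tr(\nabla u)^2$ in a given flow appears in the work of Maxey
\cite{Max87}. Splitting a Vlasov equation into monokinetic phases is a classical device,
developed systematically in \cite{BEH26}; see also \cite{Lem26}. From \cite{Hof18b} we take
the labelling by initial velocities, the bound $|A|\le2L$ (there in a different form), the
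coercivity of the friction, and the intermediate velocity $\tilde u$. Our operator
$\Gamma_X$ is a continuum version of the resistance matrix used in \cite{HS23a}, and our
quantity $H$ is the modulated velocity of \cite{HS23b}. The comparison of trajectories
follows Dobrushin \cite{Dob79} and Hauray \cite{Hau09}. What we add is the use of the trace
estimate in the coupled problem, and the shorter argument that it permits. No result of
these papers is used in the proof.

\subsection{Plan of the paper}

Section~\ref{sec:wp} rewrites \eqref{eq:VS} in Lagrangian variables and solves it for fixed
$\lambda$. Section~\ref{sec:unif} contains the estimates that are uniform in $\lambda$,
first for the velocities and then for the density. The convergence is proved in
Section~\ref{sec:conv}.

\section{Global well-posedness for fixed \boldmath$\lambda$}\label{sec:wp}

We may assume $f_0\not\equiv0$. Particles are labelled by their initial state $\xi=(x,w)$.
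Let $S=\supp f_0$, $\mu=f_0\dd\xi$ and $\cC=C(S;\IR^3)$. On $\cC$ we use the supremum norm
$\|\cdot\|_\infty$, and the norm $\|\cdot\|_\mu$ and scalar product
$\langle\cdot,\cdot\rangle$ of $L^2(\mu)$. Constants may always depend on $f_0$ and $g$.
Further dependencies are indicated by subscripts or announced in the text.

\subsection{Estimates for the flow generated by the particles}

Let $\Phi(y)=\frac1{8\pi}\big(\frac{\Id}{|y|}+\frac{y\otimes y}{|y|^3}\big)$ be the Oseen
tensor. We recall that for $G\in L^1\cap L^\infty(\IR^3)$, the unique solution in
$\dot H^1$ to $-\Delta u+\nabla p=G$, $\dv u=0$ is $u=\Phi*G$, and that for $0<\alpha<1$
\begin{equation}\label{eq:Stokes}
 \int_{\IR^3}G\cdot u\dd x=\|\nabla u\|_{L^2}^2\ge0,\qquad
 \|u\|_{C^{1,\alpha}}\le C_\alpha\big(\|G\|_{L^1}+\|G\|_{L^\infty}\big).
\end{equation}
The latter is the $L^q$ estimate for $\nabla^2u$ \cite[Chapter~IV]{Gal11} combined with
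Morrey's inequality. We also have
\begin{equation}\label{eq:kernel}
 |\Phi(y)-\Phi(z)|\le C|y-z|\big(|y|^{-2}+|z|^{-2}\big).
\end{equation}
For $|y-z|\le\frac12\min\{|y|,|z|\}$ this is the mean value theorem, and otherwise it
follows from $|\Phi(y)|\le C/|y|$.

We call $X\in\cC$ an \emph{$R$-configuration} if the image of $\mu$ under $X$ has a density
$\rho_X\le R$. For $h\in\cC$, we then define
\[
 U_Xh(y):=\int_S\Phi\big(y-X(\xi)\big)h(\xi)\dd\mu(\xi),\qquad K_Xh:=(U_Xh)\circ X .
\]
Thus $U_Xh$ is the Stokes flow produced by particles at the positions $X$ that exert the
forces $h$, and $K_Xh$ is its value at the particles.

\begin{lemma}\label{lem:op}
Let $X,X'$ be $R$-configurations and $h\in\cC$. Then
\begin{gather}
 \|U_Xh\|_{L^\infty}\le CR^{1/3}\|h\|_\mu,\qquad
 \|U_Xh\|_{C^{1,\alpha}}\le C_{R,\alpha}\|h\|_\infty,\label{eq:U}\\
 \|U_Xh-U_{X'}h\|_{L^\infty}+\|K_Xh-K_{X'}h\|_\infty
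   \le C_R\|h\|_\infty\|X-X'\|_\infty.\label{eq:stab}
\end{gather}
The operator $\Id+K_X$ has a bounded inverse $\Gamma_X$ on $\cC$, and with some $c_R>0$
\begin{equation}\label{eq:Gamma}
 \langle\Gamma_Xh,h\rangle\ge c_R\|h\|_\mu^2,\qquad
 \|\Gamma_Xh\|_\mu\le\|h\|_\mu,\qquad
 \|\Gamma_Xh-h\|_\infty\le C_R\|h\|_\mu .
\end{equation}
\end{lemma}

\begin{proof}
Splitting the integral at $|y-z|=R^{-1/3}$, we find for all $y\in\IR^3$
\begin{equation}\label{eq:Riesz}
 \int_S\frac{\dd\mu}{|y-X|^2}=\int_{\IR^3}\frac{\rho_X(z)}{|y-z|^2}\dd z\le CR^{2/3}.
\end{equation}
The first bound in \eqref{eq:U} follows by the Cauchy-Schwarz inequality. The image of
$h\mu$ under $X$ has a density $G$ with $|G|\le\|h\|_\infty\rho_X$, and $U_Xh=\Phi*G$. Hence
\eqref{eq:Stokes} gives the second bound in \eqref{eq:U}, as well as
$\langle K_Xh,h\rangle=\int G\cdot(\Phi*G)\ge0$.

The first term in \eqref{eq:stab} is estimated by \eqref{eq:kernel} and \eqref{eq:Riesz}.
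For the second, we use in addition that $U_{X'}h$ is Lipschitz by \eqref{eq:U}.

By \eqref{eq:U}, $K_X$ extends to a bounded map from $L^2(\mu)$ to $\cC$. As an operator on
$L^2(\mu)$ it is symmetric, nonnegative and of norm at most $CR^{1/3}$. Therefore
$\Gamma_X=(\Id+K_X)^{-1}$ exists on $L^2(\mu)$ and
$(1+CR^{1/3})^{-1}\Id\le\Gamma_X\le\Id$. The identity $\Gamma_Xh-h=-K_X\Gamma_Xh$ shows
that $\Gamma_X$ preserves $\cC$ and gives the last bound in \eqref{eq:Gamma}.
\end{proof}

\subsection{Well-posedness by a contraction argument}

In this subsection, constants may depend on $\lambda$ and $T$. Given any
$u\in L^\infty((0,T);W^{1,\infty})$, define the characteristics $(X,V)(t,\xi)$,
$\xi\in\IR^6$, by
\begin{equation}\label{eq:char}
 \dot X=V,\qquad\dot V=\lambda\big(g+u(t,X)-V\big),\qquad(X,V)(0,\xi)=\xi .
\end{equation}
By the method of characteristics, the first equation in \eqref{eq:VS} has the unique
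solution given by $f(t,X,V)=e^{3\lambda t}f_0$. This solution is Lipschitz and compactly
supported in $[0,T]\times\IR^6$, and $f(t)$ is the image of $\mu$ under $(X,V)(t)$. We
regard $X(t)$ and $V(t)$ as elements of $\cC$, so that $\rho_{X(t)}=\rho(t)$. Duhamel's
formula for $V$ and the bound $f\le C$ give
\begin{equation}\label{eq:crude}
 \|V(t)\|_\infty\le C+\lambda\int_0^t\|u(s)\|_{L^\infty}\dd s,\qquad
 \|\rho(t)\|_{L^\infty}\le C\|V(t)\|_\infty^3 .
\end{equation}

The fluid equation in \eqref{eq:VS} says that $u=U_XF$ with $F=V-u\circ X$. In this case
$F+K_XF=V$, that is, $F=\Gamma_XV$. Conversely, $u=U_X\Gamma_XV$ implies
$V-u\circ X=V-K_X\Gamma_XV=\Gamma_XV$. So $(f,u)$ solves \eqref{eq:VS} if and only if
\begin{equation}\label{eq:fixed}
 u=B[u],\qquad\text{where } B[u](t):=U_{X(t)}\Gamma_{X(t)}V(t),
\end{equation}
and then
\begin{equation}\label{eq:Lagr}
 \dot V=\lambda(g-\Gamma_XV).
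\end{equation}

\begin{proposition}\label{pro:wp}
For all $\lambda,T>0$, system \eqref{eq:VS} has a unique solution on $[0,T]$. Its fluid
velocity is Lipschitz in $(t,x)$ and belongs to $L^\infty((0,T);W^{2,\infty})$.
\end{proposition}

\begin{proof}
\emph{A priori bound.} Suppose that \eqref{eq:fixed} holds on $[0,\tau]$, where
$0\le\tau\le T$. By \eqref{eq:Lagr} and \eqref{eq:Gamma},
$\frac12\frac{\mathrm d}{\mathrm dt}\|V\|_\mu^2\le\lambda\langle g,V\rangle$, and hence
$\|V\|_\mu\le C$. Now \eqref{eq:U}, \eqref{eq:Gamma} and \eqref{eq:crude} give
\[
 \|B[u](t)\|_{L^\infty}\le C\|\rho(t)\|_{L^\infty}^{1/3}\le C\|V(t)\|_\infty
 \le C+C\int_0^t\|B[u](s)\|_{L^\infty}\dd s .
\]
By Gronwall's inequality, $|B[u]|\le N$ on $[0,\tau]$, with $N$ independent of $u$ and
$\tau$.

\emph{Contraction.} If $|u|\le N+1$, then $\|\rho\|_{L^\infty}$, $\|V\|_\infty$ and
$\|\dot V\|_\infty$ are bounded by a constant $R$, by \eqref{eq:crude} and \eqref{eq:char}.
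For $R$-configurations $X,X'$ and $\|V\|_\infty,\|V'\|_\infty\le R$, Lemma~\ref{lem:op} and
the identity $\Gamma_X-\Gamma_{X'}=\Gamma_X(K_{X'}-K_X)\Gamma_{X'}$ yield
\begin{equation}\label{eq:Bstab}
 \|U_X\Gamma_XV-U_{X'}\Gamma_{X'}V'\|_{L^\infty}
 \le C_R\big(\|X-X'\|_\infty+\|V-V'\|_\infty\big).
\end{equation}
By \eqref{eq:U} and \eqref{eq:Bstab}, $B[u]$ is therefore $\Lambda$-Lipschitz in $(t,x)$,
with the same $\Lambda$ for all $u$ with $|u|\le N+1$.

Let $\mathcal Y$ be the set of $\Lambda$-Lipschitz fields on $[0,T]\times\IR^3$ with
$|u|\le N+1$, and let $\pi$ be the nearest point projection of $\IR^3$ onto the closed ball
of radius $N+1$. Then $u\mapsto\pi\circ B[u]$ maps $\mathcal Y$ into itself. For
$u,u'\in\mathcal Y$, Gronwall's inequality for \eqref{eq:char} and \eqref{eq:Bstab} give
\[
 \|B[u](t)-B[u'](t)\|_{L^\infty}\le C_1\int_0^t\|u(s)-u'(s)\|_{L^\infty}\dd s .
\]
So the map is a contraction for the complete metric
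$\sup_te^{-2C_1t}\|u(t)-u'(t)\|_{L^\infty}$, and it has a unique fixed point $u$.

The function $\|B[u](t)\|_{L^\infty}$ is continuous and at most $N$ at $t=0$. As long as it
does not exceed $N+1$, we have $u=B[u]$, so it does not exceed $N$ by the a priori bound.
Hence $u$ solves \eqref{eq:fixed} on $[0,T]$. Conversely, every solution to \eqref{eq:fixed}
is bounded by $N$, so it lies in $\mathcal Y$ and equals the fixed point. Finally, the force
$\int(v-u)f\dd v$ is Lipschitz with compact support. Applying \eqref{eq:Stokes} to its
derivatives bounds $\nabla^2u$.
\end{proof}

\section{Estimates uniform in \boldmath$\lambda$}\label{sec:unif}

Let $(f,u)$ be the solution to \eqref{eq:VS}, and set
$R_0:=\int\sup_xf_0(x,w)\dd w$, so that $\rho_0\le R_0$. We first work on an interval
$[0,\tau]$ on which
\begin{equation}\label{eq:H}
 \|\rho(t)\|_{L^\infty}\le2R_0 .
\end{equation}
From now on, no constant depends on $\lambda$ or $\tau$.

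\subsection{Estimates for the particle and fluid velocities}

The following lemma upgrades the coercivity of $\Gamma_X$ in $L^2(\mu)$ to decay in the
supremum norm.

\begin{lemma}\label{lem:relax}
Assume \eqref{eq:H}. Let $h\colon[0,\tau]\to\cC$ be Lipschitz, and suppose that
$|\dot h+\lambda\Gamma_Xh|\le b$ for every $\xi\in S$ and almost every $t$. Then
\[
 \|h(t)\|_\infty\le C\Big(e^{-c\lambda t}\|h(0)\|_\infty+\frac b\lambda\Big).
\]
\end{lemma}

\begin{proof}
By the first bound in \eqref{eq:Gamma}, we have
$\frac12\frac{\mathrm d}{\mathrm dt}\|h\|_\mu^2\le-c\lambda\|h\|_\mu^2+Cb\|h\|_\mu$, where
we may take $c\le\frac12$. This proves the claim with $\|h(t)\|_\mu$ on the left. The last
bound in \eqref{eq:Gamma} then gives
\[
 |\dot h+\lambda h|\le b+C\lambda\|h\|_\mu
 \le C\big(b+\lambda e^{-c\lambda t}\|h(0)\|_\infty\big).
\]
We conclude by Duhamel's formula, since
$\lambda\int_0^te^{-\lambda(t-s)}e^{-c\lambda s}\dd s\le2e^{-c\lambda t}$.
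\end{proof}

Inertialess particles at the positions $X$ would generate the flow
$\tilde u:=U_Xg=\Phi*(\rho g)$ and would move with velocity $g+K_Xg$. We denote the
deviation from this velocity by
\[
 H:=V-g-K_Xg .
\]

\begin{lemma}\label{lem:vel}
Assume \eqref{eq:H}. Then for $t\le\tau$ and $0<\alpha<1$
\begin{gather}
 \|V(t)\|_\infty\le C,\qquad\|u(t)\|_{C^{1,\alpha}}\le C_\alpha,\label{eq:bounds}\\
 \|H(t)\|_\infty+\|u(t)-\tilde u(t)\|_{W^{1,\infty}}
   \le C\Big(e^{-c\lambda t}+\frac1\lambda\Big).\label{eq:layer}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:Lagr}, Lemma~\ref{lem:relax} applies to $h=V$ with $b=\lambda|g|$. This bounds
$V$, and the bound on $u=U_X\Gamma_XV$ follows from Lemma~\ref{lem:op}.

Since $\dot X=V$ is bounded, \eqref{eq:stab} shows that $t\mapsto K_{X(t)}g$ is Lipschitz
with constant $C$. As $\Gamma_XH=\Gamma_XV-g$, equation \eqref{eq:Lagr} becomes
\[
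 \dot H+\lambda\Gamma_XH=-\partial_t(K_Xg).
\]
So Lemma~\ref{lem:relax} applies to $h=H$ with $b=C$ and $\|H(0)\|_\infty\le C$. It remains
to note that $u-\tilde u=U_X\Gamma_XH$ and to use Lemma~\ref{lem:op} again.
\end{proof}

\subsection{Estimates for the spatial density}

By \eqref{eq:bounds}, there is $L\ge1$, depending only on $f_0$ and $g$, such that
\eqref{eq:H} implies $|\nabla u|\le L$ on $[0,\tau]\times\IR^3$. Here $|\cdot|$ is the
operator norm. We now fix the initial velocity $w$ and let the initial position $x$ range
over all of $\IR^3$.

\begin{lemma}\label{lem:Jac}
Assume \eqref{eq:H} and $\lambda\ge8L$. For $t\le\tau$ and $w\in\IR^3$, the map
$X(t,\cdot,w)$ is a $C^1$-diffeomorphism of $\IR^3$. Both this map and its inverse
$Y(t,\cdot,w)$ are $e^{2Lt}$-Lipschitz. The Jacobian $J:=\det\nabla_xX$ satisfies $J=1$ at
$t=0$ and
\begin{equation}\label{eq:J}
 |\partial_t\log J|\le\frac{12L^2}\lambda,\qquad
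 |\log J(t,x,w)-\log J(t,x',w)|\le C_\alpha te^{2Lt}|x-x'|^\alpha
\end{equation}
for $0<\alpha<1$. Moreover,
\begin{equation}\label{eq:rho}
 \rho(t,y)=\int_{\IR^3}\frac{f_0(Y,w)}{J(t,Y,w)}\dd w,\qquad Y=Y(t,y,w).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:wp}, $\nabla u$ is continuous, so the characteristics are $C^1$.
Along a characteristic, let $A$ solve $\dot A=\lambda(\nabla u(t,X)-A)-A^2$ with $A(0)=0$.
Equivalently,
\begin{equation}\label{eq:Riccati}
 A(t)=\int_0^te^{-\lambda(t-s)}\big(\lambda\nabla u(s,X(s))-A(s)^2\big)\dd s .
\end{equation}
As long as $|A|\le2L$, this gives $|A|\le L+4L^2/\lambda\le\frac32L$. Hence $A$ exists on
$[0,\tau]$ and $|A|\le2L$. Taking the trace in \eqref{eq:Riccati} and using $\dv u=0$, we
obtain
\[
 |\tr A(t)|\le\int_0^te^{-\lambda(t-s)}\,3|A(s)|^2\dd s\le\frac{12L^2}\lambda .
\]

Let $P$ solve $\dot P=AP$ with $P(0)=\Id$. Then $\dot P(0)=0$ and
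\[
 \ddot P=(\dot A+A^2)P=\lambda\big(\nabla u(t,X)P-\dot P\big).
\]
By \eqref{eq:char}, $\nabla_xX$ solves the same linear initial value problem, so
$P=\nabla_xX$. It follows that $|P|,|P^{-1}|\le e^{2Lt}$ and $\partial_t\log J=\tr A$, which
proves the first bound in \eqref{eq:J}. By Hadamard's theorem \cite{Had06}, a $C^1$ map of
$\IR^3$ whose derivative has a uniformly bounded inverse is a diffeomorphism of $\IR^3$.
This proves the assertions on $X$ and $Y$. Since $\rho(t)$ is the image of
$f_0\dd x\dd w$ under $X(t)$, the substitution $y=X(t,x,w)$ at fixed $w$ gives
\eqref{eq:rho}.

Finally, let $X',A'$ belong to the initial state $(x',w)$. We subtract the two equations
\eqref{eq:Riccati} and absorb the quadratic terms by means of
$|A^2-(A')^2|\le4L|A-A'|\le\frac\lambda2|A-A'|$. With \eqref{eq:bounds}, this yields
\[
 \sup_{s\le t}|A-A'|\le2\sup_{s\le t}|\nabla u(s,X)-\nabla u(s,X')|
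 \le C_\alpha e^{2Lt}|x-x'|^\alpha .
\]
Integrating $\tr(A-A')$ in time gives the second bound in \eqref{eq:J}.
\end{proof}

We can now remove the assumption \eqref{eq:H}.

\begin{proposition}\label{pro:unif}
Let $T>0$ and $\lambda\ge\lambda_0:=\max\{8L,24L^2T\}$. Then \eqref{eq:H} holds on $[0,T]$,
and for $0<\alpha<1$
\[
 \|\rho\|_{C^{0,\alpha}([0,T]\times\IR^3)}\le C_{T,\alpha}.
\]
\end{proposition}

\begin{proof}
The function $\|\rho(t)\|_{L^\infty}$ is continuous and initially at most $R_0$. If it
reached $2R_0$ at a first time $\tau\le T$, then \eqref{eq:J} and \eqref{eq:rho} would give
\[
 \|\rho(\tau)\|_{L^\infty}\le R_0e^{12L^2T/\lambda}\le R_0e^{1/2}<2R_0 .
\]
This is a contradiction, so \eqref{eq:H} holds on $[0,T]$.

Only $w$ in a fixed ball contribute to \eqref{eq:rho}. For such $w$, the function $f_0/J$ is
bounded in $C^{0,\alpha}$ with respect to $(t,x)$, by \eqref{eq:J}. It thus suffices to show
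that $Y$ is uniformly Lipschitz in $(t,y)$, and only the dependence on $t$ remains to be
checked. By \eqref{eq:char} and \eqref{eq:bounds}, $|V|\le|w|+|g|+\sup|u|\le C$ for all $x$.
With $x=Y(t',y,w)$, we therefore have
\[
 |Y(t,y,w)-x|\le e^{2LT}|X(t',x,w)-X(t,x,w)|\le C_T|t-t'| . \qedhere
\]
\end{proof}

\section{Proof of the convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Existence and uniqueness were shown in Proposition~\ref{pro:wp}. Fix $T$ and let
$\lambda\ge\lambda_0$, so that all estimates of Section~\ref{sec:unif} hold on $[0,T]$.
Constants may now depend on $T$.

By \eqref{eq:Stokes}, the field $g+u_*$ is bounded, Lipschitz in space and divergence free.
Its flow $X_*(t,x)$ thus preserves volume, the inverse flow $Y_*(t,y)$ is Lipschitz in
$(t,y)$, and
\begin{equation}\label{eq:rhostar}
 \rho_*(t,y)=\rho_0(Y_*(t,y))=\int_{\IR^3}f_0(Y_*(t,y),w)\dd w .
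\end{equation}
In particular, $\rho_*$ is Lipschitz on $[0,T]\times\IR^3$.

\emph{Trajectories.} Viewed as a function of $(x,w)\in S$, the map $X_*(t)$ is an
$R_0$-configuration with density $\rho_*(t)$. Hence $u_*=U_{X_*}g$, and
\begin{equation}\label{eq:two}
 \dot X_*=g+K_{X_*}g,\qquad\dot X=g+K_Xg+H,\qquad X(0)=X_*(0).
\end{equation}
By \eqref{eq:stab}, Gronwall's inequality and \eqref{eq:layer},
\begin{equation}\label{eq:traj}
 \sup_{t\le T}\|X(t)-X_*(t)\|_\infty\le C\int_0^T\|H(s)\|_\infty\dd s\le\frac C\lambda .
\end{equation}

\emph{Densities.} Fix $t,y,w$, and write $Y=Y(t,y,w)$ and $Y_*=Y_*(t,y)$. We claim that
\begin{equation}\label{eq:f0}
 |f_0(Y,w)-f_0(Y_*,w)|\le\frac C\lambda .
\end{equation}
Both terms vanish unless $(x,w)\in S$ for $x=Y$ or for $x=Y_*$. If $x=Y$, then
$y=X(t,x,w)$ and $Y-Y_*=Y_*(t,X_*(t,x))-Y_*(t,y)$. If $x=Y_*$, then $y=X_*(t,x)$ and
$Y-Y_*=Y(t,y,w)-Y(t,X(t,x,w),w)$. In both cases, the Lipschitz bounds for the inverse flows
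and \eqref{eq:traj} give
\[
 |Y-Y_*|\le C|X(t,x,w)-X_*(t,x)|\le\frac C\lambda ,
\]
and \eqref{eq:f0} follows because $f_0$ is Lipschitz. Furthermore, $|1/J-1|\le C/\lambda$ by
\eqref{eq:J}. Subtracting \eqref{eq:rhostar} from \eqref{eq:rho}, where $w$ ranges over a
fixed ball, we obtain the first estimate in \eqref{eq:rates}. For $\alpha<\beta<1$,
interpolation and Proposition~\ref{pro:unif} then yield, on $[0,T]\times\IR^3$,
\[
 \|\rho_\lambda-\rho_*\|_{C^{0,\alpha}}
 \le C\|\rho_\lambda-\rho_*\|_{L^\infty}^{1-\alpha/\beta}
       \|\rho_\lambda-\rho_*\|_{C^{0,\beta}}^{\alpha/\beta}
 \le C_\beta\lambda^{-(1-\alpha/\beta)}\to0 .
\]

\emph{Fluid velocities.} By \eqref{eq:traj}, the supports of $\rho_\lambda(t)$ and
$\rho_*(t)$ lie in a fixed ball. Applying \eqref{eq:Stokes} to
$\tilde u-u_*=\Phi*((\rho_\lambda-\rho_*)g)$, we get
$\|\tilde u(t)-u_*(t)\|_{W^{1,\infty}}\le C/\lambda$. Together with \eqref{eq:layer}, this
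is the second estimate in \eqref{eq:rates}. Its right-hand side tends to zero uniformly on
$(t,T)$ for every $t>0$, and its integral over $(0,T)$ is at most $C/\lambda$.
\end{proof}

\begin{remark}\label{rem:limit}
Section~\ref{sec:unif} makes no use of the limit equation, so the argument also shows that
\eqref{eq:TS} is well-posed for our data. Comparing the second equation in \eqref{eq:two}
for two values of $\lambda$, as in \eqref{eq:traj}, we see that $X_\lambda$ is Cauchy in
$C([0,T];\cC)$. The limit $X_*$ is a $2R_0$-configuration at each time. By \eqref{eq:stab}
and \eqref{eq:layer} it solves the first equation in \eqref{eq:two}, so its density solves
\eqref{eq:TS}. Uniqueness holds because, by the proof above, every solution is the limit of
$\rho_\lambda$.
\end{remark}

\end{document}
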